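\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=.8in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\let \div \relax
\let \vb \mathbf
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\vu}{\vb u}
\newcommand{\vv}{\vb v}
\newcommand{\vw}{\vb w}
\newcommand{\vm}{\vb m}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}

\allowdisplaybreaks

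\title[A short proof of homogenization in two dimensions]{A short proof of homogenization for the two-dimensional evolutionary compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ne\v casov\'a and Oschmann showed that, for adiabatic exponents $\gamma>2$, subcritically small holes in a planar domain leave the evolutionary compressible Navier-Stokes equations unchanged in the limit. We give a short proof of this theorem, including the strong convergence of the density. It rests on a weighted pressure estimate obtained from one explicit radial test function, and needs neither a Bogovski\u{\i} operator nor a divergence-free cut-off.
\end{abstract}

\maketitle

\section{Introduction}
The effect of many small obstacles on a viscous flow depends on how their size compares with their distance. For incompressible fluids this is understood since the works of Tartar \cite{Tartar} and Allaire \cite{Allaire}. In the plane, with holes at distance $\e$ and of size $\exp(-\e^{-\alpha})$, one finds Darcy's law for $\alpha<2$ and Brinkman's law for $\alpha=2$, while for $\alpha>2$ the holes leave no trace in the limit.

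For compressible fluids, Masmoudi \cite{Masmoudi} treated holes whose size is comparable to their distance. Tiny holes in three dimensions were studied in \cite{FeireislLu, DFL} for steady flows and in \cite{LuSchwarzacher, OP} for unsteady ones. In two dimensions, the steady case is due to Ne\v casov\'a and Pan \cite{NP}, the unsteady case with a single hole to Bravin \cite{Bravin}, and the unsteady case with many holes to Ne\v casov\'a and Oschmann \cite{NO}. The method of \cite{NO} was recently extended to a two-phase model in \cite{OW}.

The difficulty in the unsteady planar problem lies in the pressure. If a test function $\phi$ is multiplied by a scalar cut-off $g_\e$ vanishing on the holes, the momentum equation acquires the term $\int\rho_\e^\gamma\,\nabla g_\e\cdot\phi$. Here $\nabla g_\e$ is small in $L^2$ but in no better Lebesgue space, whereas the usual estimates bound $\rho_\e^\gamma$ in $L^q$ only for $q<2-1/\gamma$; see \cite[Section~1]{Bravin}. The proof in \cite{NO} therefore uses two constructions. One is a Bogovski\u{\i} operator on the perforated domain, assembled from local operators on John domains, which improves the integrability of the pressure. The other is Bravin's matrix-valued divergence-free cut-off. The latter must then be carried through the compactness argument for the density, for which \cite{NO} refers to \cite{Bravin, DFL}.

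In this note we prove the theorem of \cite{NO} without either construction. We observe that $|\nabla g_\e|$ is dominated, up to a small constant, by the divergence of an explicit radial field which vanishes on the holes and is small in $W^{1,2}\cap L^\infty$. As the pressure is nonnegative, testing with this field gives
\begin{align}\label{idea}
\int_0^T\int_{D_\e}\rho_\e^\gamma\,|\nabla g_\e|\to0
\end{align}
from the energy bounds alone. So the scalar cut-off does work: it yields the momentum equation on the whole domain, with an error tending to zero in $L^1$. Such an error does not disturb the compactness argument for the density, because for $\gamma>2$ the test functions in that argument are bounded. We give this argument in full. Apart from textbook facts, we only use the three classical results on fixed domains stated in Appendix~\ref{apA}.

Radial test functions are a known source of weighted pressure bounds in the existence theory for steady flows, see Frehse, Goj, and Steinhauer \cite{FGS}, Plotnikov and Soko\l owski \cite{PS}, and also \cite{PW}. What we add is their use on the perforated domain to get \eqref{idea}. Closest in spirit is the first proof of Oschmann and Pokorn\'y \cite{OP} in three dimensions. It also works with a scalar cut-off, but controls the pressure by a restriction operator together with a Bogovski\u{\i} operator. Our treatment of the density is Lions' method \cite{Lions}, based on the effective viscous flux and the function $\rho\log\rho$. Its commutator is usually handled by the Coifman-Meyer estimate or by the Div-Curl lemma \cite{FNP}. We use the same div-curl structure in the form of an identity in $L^2$; for a related use of the Helmholtz decomposition, see \cite{FMN}.

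\medskip
\paragraph{\textbf{Notation.}} We set $Q=(0,T)\times D$ and abbreviate $L^p(0,T;X(D))$ by $L^pX$, for scalar, vector, and matrix fields alike. Lebesgue measure is omitted from integrals. A tilde denotes extension by zero to $\R^2$. The relation $a\lesssim b$ means $a\leq Cb$ with $C$ independent of $\e$ and of the test functions.

\section{The model, weak solutions, and the main result}
We first fix the geometry and the notion of solution, both taken from \cite{NO}.

\subsection{The perforated domain and the equations}
Let $D\subset\R^2$ be a smooth bounded domain. For each $\e\in(0,1)$, take points $z_i^\e\in D$, $i\in K_\e$, with
\begin{align}\label{centres}
|z_i^\e-z_j^\e|\geq2\e\quad(i\neq j),\qquad \dist(z_i^\e,\del D)>\e.
\end{align}
The open balls $B_\e(z_i^\e)$ are disjoint and compactly contained in $D$, so $|K_\e|\lesssim\e^{-2}$. Given a compact set $F\subset B_1(0)$ and $\alpha>2$, put
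\begin{align}\label{domain}
a_\e=e^{-\e^{-\alpha}},\qquad D_\e=D\setminus\bigcup_{i\in K_\e}(z_i^\e+a_\e F).
\end{align}
For $\Omega=D_\e$ or $\Omega=D$, and $T>0$, the density $\rho$ and the velocity $\vu$ are governed by
\begin{align}\label{NSE}
\begin{cases}
\del_t\rho+\div(\rho\vu)=0&\text{in }(0,T)\times\Omega,\\
\del_t(\rho\vu)+\div(\rho\vu\otimes\vu)+\nabla\rho^\gamma=\div\ms(\nabla\vu)+\rho\vb f&\text{in }(0,T)\times\Omega,\\
\vu=0&\text{on }(0,T)\times\del\Omega,\\
\rho(0)=\rho_0,\quad(\rho\vu)(0)=\vb q_0&\text{in }\Omega,
\end{cases}
\end{align}
with a force $\vb f\in L^\infty(Q)$ and the viscous stress
\begin{align*}
\ms(\nabla\vu)=\mu(\nabla\vu+\nabla\vu^T)+(\eta-\mu)\div\vu\,\mathbb I,\qquad\mu>0,\ \eta\geq0.
\end{align*}

\subsection{Weak solutions and main result}
Throughout, $\gamma>2$. Initial data are understood to satisfy $0\leq\rho_0\in L^\gamma(\Omega)$, $\vb q_0=0$ on $\{\rho_0=0\}$, and $|\vb q_0|^2/\rho_0\in L^1(\Omega)$.

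\begin{defin}\label{def1}
A pair $(\rho,\vu)$ with
\begin{align*}
0\leq\rho\in L^\infty(0,T;L^\gamma(\Omega)),\quad\vu\in L^2(0,T;W_0^{1,2}(\Omega)),\quad\rho\vu\in L^\infty(0,T;L^{\frac{2\gamma}{\gamma+1}}(\Omega))
\end{align*}
is a \emph{finite energy weak solution} of \eqref{NSE} if the following holds.
\begin{itemize}
\item For all $\psi\in C_c^\infty([0,T)\times\R^2)$,
\begin{align}\label{CE}
\int_0^T\int_\Omega(\rho\,\del_t\psi+\rho\vu\cdot\nabla\psi)=-\int_\Omega\rho_0\psi(0).
\end{align}
In particular, mass is conserved.
\item For all $b\in C([0,\infty))\cap C^1((0,\infty))$ with $|b'(s)|\leq C_b(s^{-1/2}+s^{\gamma/2-1})$,
\begin{align}\label{renCE}
\del_tb(\tilde\rho)+\div(b(\tilde\rho)\tilde\vu)+(\tilde\rho b'(\tilde\rho)-b(\tilde\rho))\div\tilde\vu=0\quad\text{in }\mathcal D'((0,T)\times\R^2).
\end{align}
\item For all $\phi\in C_c^\infty([0,T)\times\Omega;\R^2)$,
\begin{align}\label{mom}
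\int_0^T\int_\Omega\Big(\rho\vu\cdot\del_t\phi+\big(\rho\vu\otimes\vu-\ms(\nabla\vu)\big):\nabla\phi+\rho^\gamma\div\phi+\rho\vb f\cdot\phi\Big)=-\int_\Omega\vb q_0\cdot\phi(0).
\end{align}
\item For almost all $\tau\in(0,T)$,
\begin{align}\label{EI}
\int_\Omega\Big(\frac{\rho|\vu|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)(\tau)+\int_0^\tau\!\!\int_\Omega\ms(\nabla\vu):\nabla\vu\leq\int_\Omega\Big(\frac{|\vb q_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\Big)+\int_0^\tau\!\!\int_\Omega\rho\vb f\cdot\vu.
\end{align}
\end{itemize}
\end{defin}

On smooth domains such solutions exist by \cite{Lions, FNP}. The result we prove is the main theorem of \cite{NO}.

\begin{theorem}\label{thm1}
Let $\alpha>2$, $\gamma>2$, and let $D_\e$ be given by \eqref{centres} and \eqref{domain}. Let $(\rho_\e,\vu_\e)$ be finite energy weak solutions in $D_\e$ whose initial data $(\rho_{\e0},\vb q_{\e0})$ satisfy, as $\e\to0$,
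\begin{align}\label{initConv}
\tilde\rho_{\e0}\to\rho_0\text{ in }L^\gamma(D),\qquad\frac{|\tilde{\vb q}_{\e0}|^2}{\tilde\rho_{\e0}}\to\frac{|\vb q_0|^2}{\rho_0}\text{ in }L^1(D),
\end{align}
where $\vb q_0$ is the weak limit of $\tilde{\vb q}_{\e0}$ in $L^{\frac{2\gamma}{\gamma+1}}(D)$. Then, along a subsequence,
\begin{align}\label{conv}
\tilde\rho_\e\weak^*\rho\text{ in }L^\infty(0,T;L^\gamma(D)),\qquad\tilde\vu_\e\weak\vu\text{ in }L^2(0,T;W_0^{1,2}(D)),
\end{align}
and $(\rho,\vu)$ is a finite energy weak solution of \eqref{NSE} in $D$ with initial data $(\rho_0,\vb q_0)$. Moreover, $\tilde\rho_\e\to\rho$ strongly in $L^q(Q)$ for $1\leq q<\gamma$.
\end{theorem}

\begin{rem}
We have spelled out two conventions that are implicit in \cite{NO}.

(i) Condition \eqref{initConv} bounds $\tilde{\vb q}_{\e0}$ in $L^{2\gamma/(\gamma+1)}(D)$, so a subsequence has a weak limit. One has to say that this limit is $\vb q_0$, because \eqref{initConv} does not distinguish $\vb q_0$ from $-\vb q_0$. The proof in \cite{NO} uses $\tilde{\vb q}_{\e0}/\sqrt{\tilde\rho_{\e0}}\to\vb q_0/\sqrt{\rho_0}$ in $L^2(D)$, which implies our reading.

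(ii) In \cite{NO}, equation \eqref{renCE} is written for $b\in C^1([0,\infty))$ with no growth condition. Our form implies it whenever $b(\tilde\rho)$, $b(\tilde\rho)\tilde\vu$, $b(\tilde\rho)\div\tilde\vu$, and $\tilde\rho b'(\tilde\rho)\div\tilde\vu$ are locally integrable. Indeed, choose $s_k\geq k$ with $|b(s_k)|\leq1+\inf_{[k,\infty)}|b|$ and cut off $b'$ just after $s_k$. The resulting functions $b_k$ equal $b$ on $[0,k]$ and satisfy $|b_k|\leq|b|+2$, $|b_k'|\leq|b'|$, so dominated convergence applies.
\end{rem}

\section{Uniform bounds}
From now on, the solutions and their data are extended by zero and we drop the tildes. We write
\begin{align*}
p_\e=\rho_\e^\gamma,\qquad\vm_\e=\rho_\e\vu_\e,\qquad\mt_\e=\rho_\e\vu_\e\otimes\vu_\e-\ms(\nabla\vu_\e).
\end{align*}

\begin{lemma}\label{lem:bds}
In the setting of Theorem~\ref{thm1},
\begin{gather}
\|\rho_\e\|_{L^\infty L^\gamma}+\|\sqrt{\rho_\e}\vu_\e\|_{L^\infty L^2}+\|\vu_\e\|_{L^2W_0^{1,2}}\lesssim1,\label{bd1}\\
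\|p_\e\|_{L^\infty L^1}+\|\vm_\e\|_{L^\infty L^1}+\|\vm_\e\|_{L^2(Q)}+\|\mt_\e\|_{L^1L^2}\lesssim1.\label{bd2}
\end{gather}
\end{lemma}
\begin{proof}
The initial energy and the mass are bounded by \eqref{initConv}. Furthermore,
\begin{align*}
|\rho_\e\vb f\cdot\vu_\e|\lesssim|\vm_\e|\leq\rho_\e+\rho_\e|\vu_\e|^2,\qquad\int_D\ms(\nabla\vu_\e):\nabla\vu_\e=\int_D\big(\mu|\nabla\vu_\e|^2+\eta|\div\vu_\e|^2\big).
\end{align*}
Thus \eqref{EI} and the inequalities of Gr\"onwall and Poincar\'e give \eqref{bd1} and the first two bounds in \eqref{bd2}. By Sobolev's embedding on $D$, the velocities are bounded in $L^2L^q$ for every $q<\infty$. Since $\gamma>2$, H\"older's inequality gives the other two bounds.
\end{proof}

\section{Suitable test functions}
Set
\begin{align*}
\ell_\e=\log(\e/a_\e)=\e^{-\alpha}+\log\e>0,\qquad\kappa_\e=(\e^2\ell_\e)^{-1/2}.
\end{align*}
As $\alpha>2$, we have $\kappa_\e\to0$. On each annulus $a_\e<r<\e$, where $r=|x-z_i^\e|$, define
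\begin{align*}
g_\e(x)=\frac{\log(r/a_\e)}{\ell_\e},\qquad\vw_\e(x)=\frac1{\ell_\e}\Big(1-\frac{a_\e}r\Big)\Big(1-\frac r\e\Big)\frac{x-z_i^\e}r.
\end{align*}
Put $g_\e=0$ on the discs $r\leq a_\e$ and $g_\e=1$ on the rest of $D$, and put $\vw_\e=0$ off the annuli. Both functions are Lipschitz and vanish in a neighbourhood of the holes, and $0\leq g_\e\leq1$.

\begin{lemma}\label{lem:cut}
For each fixed $q\in[1,\infty)$,
\begin{align}\label{g}
\|1-g_\e\|_{L^q(D)}+\|\nabla g_\e\|_{L^2(D)}\lesssim\kappa_\e.
\end{align}
Moreover, almost everywhere in $D$,
\begin{align}\label{w}
|\vw_\e|\leq\frac1{\ell_\e},\qquad|\nabla\vw_\e|\leq2|\nabla g_\e|,\qquad|\nabla g_\e|\leq\div\vw_\e+\frac2{\e\ell_\e}.
\end{align}
\end{lemma}
\begin{proof}
On the annuli $|\nabla g_\e|=1/(\ell_\e r)$, so $\|\nabla g_\e\|_{L^2(D)}^2=2\pi|K_\e|/\ell_\e\lesssim\kappa_\e^2$. Since $1-g_\e\in W_0^{1,2}(D)$, Sobolev's inequality gives \eqref{g}.

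Off the annuli, \eqref{w} is trivial. On an annulus, write $\vw_\e=h(r)(x-z_i^\e)/r$. Then $0\leq h\leq1/\ell_\e$ and $\ell_\e h'=a_\e/r^2-1/\e$. Hence the eigenvalues $h'$ and $h/r$ of the symmetric matrix $\nabla\vw_\e$ are at most $1/(\ell_\e r)$ in modulus, and
\[
\div\vw_\e=h'+\frac hr=\frac{1+a_\e/\e}{\ell_\e r}-\frac2{\e\ell_\e}\geq|\nabla g_\e|-\frac2{\e\ell_\e}.\qedhere
\]
\end{proof}

Products of a smooth function with $g_\e$ or $\vw_\e$ are admissible in \eqref{mom} if they have compact support in $[0,T)\times D_\e$. This follows by mollifying in $x$, as the derivatives converge boundedly and almost everywhere. The next lemma is the key step of the proof.

\begin{lemma}\label{lem:key}
We have $\int_Qp_\e|\nabla g_\e|\lesssim\kappa_\e$.
\end{lemma}
\begin{proof}
Let $\xi\in C_c^\infty((0,T))$ with $0\leq\xi\leq1$ and $\|\xi'\|_{L^1}\leq2$, and test \eqref{mom} with $\xi\vw_\e$. Using $p_\e\geq0$, \eqref{w}, and \eqref{bd2}, we find
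\begin{align*}
\int_Q\xi p_\e|\nabla g_\e|&\leq\frac2{\e\ell_\e}\int_Qp_\e+\int_Q\xi p_\e\div\vw_\e\\
&=\frac2{\e\ell_\e}\int_Qp_\e-\int_Q\big(\xi'\vm_\e\cdot\vw_\e+\xi\,\mt_\e:\nabla\vw_\e+\xi\rho_\e\vb f\cdot\vw_\e\big)\lesssim\frac1{\e\ell_\e}+\|\nabla g_\e\|_{L^2(D)}.
\end{align*}
As $1/(\e\ell_\e)=\e\kappa_\e^2$, the right-hand side is $\lesssim\kappa_\e$. Now let $\xi\uparrow1$.
\end{proof}

For any $\phi\in C_c^\infty([0,T)\times D;\R^2)$, testing \eqref{mom} with $g_\e\phi$ gives
\begin{align}\label{momD}
\int_Qg_\e\big(\vm_\e\cdot\del_t\phi+\mt_\e:\nabla\phi+p_\e\div\phi+\rho_\e\vb f\cdot\phi\big)+\int_Dg_\e\vb q_{\e0}\cdot\phi(0)=-\int_Q\vb r_\e\cdot\phi,
\end{align}
where, by \eqref{bd2}, \eqref{g}, and Lemma~\ref{lem:key},
\begin{align}\label{rest}
\vb r_\e=(\mt_\e+p_\e\mathbb I)\nabla g_\e\to0\quad\text{in }L^1(Q).
\end{align}
The holes play no further role: from here on we only use \eqref{g}, \eqref{momD}, and \eqref{rest} to deal with them.

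\section{Convergences and the limit equations}
By \eqref{bd1}, we may fix a subsequence satisfying \eqref{conv}. We extend $\rho$ and $\vu$ by zero. Let $\cR$ be the orthogonal projection of $L^2(\R^2;\R^2)$ onto gradient fields, let $\cP=\mathrm{Id}-\cR$, and set
\begin{align*}
\vb V_\e=\nabla\Delta^{-1}\rho_\e,\qquad\vv_\e=\nabla\Delta^{-1}(\rho_\e-\rho).
\end{align*}
By \eqref{CE} and Lemma~\ref{lem:CZ}, we have $\del_t\vb V_\e=-\cR\vm_\e$ and
\begin{align}\label{V}
\|\vb V_\e\|_{L^\infty W^{1,\gamma}}+\|\del_t\vb V_\e\|_{L^2(Q)}\lesssim1.
\end{align}
Since $\gamma>2$, the space $W^{1,\gamma}(D)$ embeds compactly into $C(\overline D)$. So $\vb V_\e$ is precompact in $C(\overline Q)$ by Lemma~\ref{lem:AL}. Its limit is $\nabla\Delta^{-1}\rho$ by \eqref{conv}, which means that
\begin{align}\label{unif}
\|\vv_\e\|_{L^\infty(Q)}\to0.
\end{align}

\subsection{Limit in the continuity equation}
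For $\phi\in L^2W_0^{1,2}$,
\begin{align*}
\Big|\int_Q(\rho_\e-\rho)\vu_\e\cdot\phi\Big|=\Big|\int_Q\vv_\e\cdot\nabla(\vu_\e\cdot\phi)\Big|\lesssim\|\vv_\e\|_{L^\infty(Q)}\|\phi\|_{L^2W_0^{1,2}}.
\end{align*}
Hence
\begin{align}\label{diff}
\vm_\e-\rho\vu_\e\to0\quad\text{in }L^2W^{-1,2}.
\end{align}
In $L^2(Q)$ we have $\rho\vu_\e\weak\rho\vu$, and $\vm_\e$ is bounded, so $\vm_\e\weak\rho\vu$ there. Thus $(\rho,\vu)$ satisfies \eqref{CE}, and by Lemma~\ref{lem:DL} also \eqref{renCE}.

We record a consequence for later use. The densities are continuous in time by Lemma~\ref{lem:DL}, so \eqref{bd1} and \eqref{unif} give $\rho_\e(T)-\rho(T)=\div\vv_\e(T)\weak0$ in $L^\gamma(D)$. By \eqref{entropy}, \eqref{initConv}, and the convexity of $s\log s$,
\begin{align*}
\limsup_{\e\to0}\int_Q\rho_\e\div\vu_\e\leq\int_D\rho_0\log\rho_0-\int_D(\rho\log\rho)(T)=\int_Q\rho\div\vu.
\end{align*}
The right-hand side is the limit of $\int_Q\rho\div\vu_\e$. Therefore
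\begin{align}\label{sign}
\limsup_{\e\to0}\int_Q(\rho_\e-\rho)\div\vu_\e\leq0.
\end{align}

\subsection{Limit in the convective term}
The fields $g_\e\vm_\e$ are bounded in $L^2(Q)$. Their time derivatives are bounded in $L^1W^{-3,2}$, by \eqref{momD}, \eqref{rest}, \eqref{bd2}, and $W_0^{3,2}(D)\subset C^1(\overline D)$. By Lemma~\ref{lem:AL}, they are precompact in $L^2W^{-1,2}$. Also, $(1-g_\e)\vm_\e\to0$ in $L^2L^{4/3}\subset L^2W^{-1,2}$ by \eqref{g}. Hence $\vm_\e\to\rho\vu$ strongly in $L^2W^{-1,2}$, and pairing this with the weak convergence of $\vu_\e$ yields
\begin{align}\label{convective}
\int_Q\rho_\e\vu_\e\otimes\vu_\e:A\to\int_Q\rho\vu\otimes\vu:A\qquad\text{for all }A\in C^1(\overline Q;\R^{2\times2}).
\end{align}
In view of \eqref{diff}, we also get $\rho(\vu_\e-\vu)\to0$ in $L^2W^{-1,2}$, and so $\int_Q\rho|\vu_\e-\vu|^2\to0$. By H\"older's inequality,
\begin{align}\label{strongu}
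\int_Q\rho^2|\vu_\e-\vu|^2\leq\Big(\int_Q\rho|\vu_\e-\vu|^2\Big)^{1-\frac2\gamma}\Big(\int_Q\rho^{1+\frac\gamma2}|\vu_\e-\vu|^2\Big)^{\frac2\gamma}\to0.
\end{align}
The last integral is bounded because $1+\gamma/2<\gamma$ and $\vu_\e$ is bounded in every $L^2L^q$, $q<\infty$.

\subsection{Strong convergence of the density}
We will test \eqref{momD} with a localization of $\vv_\e$. The following identities move derivatives from $\vv_\e$ onto $\vu_\e$, so that \eqref{unif} can be used.

\begin{lemma}\label{lem:id}
Let $\vu\in W_0^{1,2}(D)$ and $\sigma\in L^\gamma(D)$ be arbitrary and extended by zero. Put $\vv=\nabla\Delta^{-1}\sigma$ and $\vb n=(\vv\cdot\nabla)\vu-\vv\div\vu$. Then
\begin{align}
\ms(\nabla\vu):\nabla\vv&=(\mu+\eta)\,\sigma\div\vu+2\mu\div\vb n,\label{id1}\\
(\vu\cdot\nabla)\vv-\cR(\sigma\vu)&=\cR\vb n-\cP(v_1\nabla u_1+v_2\nabla u_2).\label{id2}
\end{align}
\end{lemma}
\begin{proof}
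Since $\vv\in W^{1,\gamma}_{\rm loc}(\R^2)$ with $\gamma>2$, the fields $\vb n$, $\sigma\vu$, $(\vu\cdot\nabla)\vv$, and $v_j\nabla u_j$ lie in $L^2(\R^2)$. The relation
\begin{align*}
\div\vb n=\sum_{i,j}\del_iu_j\,\del_jv_i-\div\vu\div\vv=\div\big((\vu\cdot\nabla)\vv-\vu\div\vv\big)
\end{align*}
holds for smooth fields by the product rule, and for ours by approximation. As $\nabla\vv$ is symmetric and $\div\vv=\sigma$, the first equality gives \eqref{id1}. Equality of the outer terms says that $\cR((\vu\cdot\nabla)\vv-\sigma\vu)=\cR\vb n$. By symmetry again, $(\vu\cdot\nabla)\vv=\nabla(\vu\cdot\vv)-\sum_jv_j\nabla u_j$, whence $\cP((\vu\cdot\nabla)\vv)=-\cP(\sum_jv_j\nabla u_j)$. Adding the two projections gives \eqref{id2}.
\end{proof}

We apply the lemma at almost every time to $\vu_\e$ and $\sigma=\rho_\e-\rho$, and call the corresponding field $\vb n_\e$. The two continuity equations give
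\begin{align*}
\del_t\vv_\e=-\cR\big((\rho_\e-\rho)\vu_\e\big)-\cR\big(\rho(\vu_\e-\vu)\big).
\end{align*}
Hence, by \eqref{id2}, \eqref{unif}, and \eqref{strongu},
\begin{align}\label{material}
\|\vb n_\e\|_{L^2(Q)}+\|\del_t\vv_\e+(\vu_\e\cdot\nabla)\vv_\e\|_{L^2(Q)}\lesssim\|\vv_\e\|_{L^\infty(Q)}\|\nabla\vu_\e\|_{L^2(Q)}+\|\rho(\vu_\e-\vu)\|_{L^2(Q)}\to0.
\end{align}

\begin{lemma}\label{lem:strong}
For every compact set $M\subset Q$, we have $\int_Mg_\e|\rho_\e-\rho|^{\gamma+1}\to0$.
\end{lemma}
\begin{proof}
Fix $\psi\in C_c^\infty(Q)$ with $0\leq\psi\leq1$ and $\psi=1$ on $M$, and let $\chi_\e=\psi g_\e$. For a smooth field $\vv$, take $\phi=\psi\vv$ in \eqref{momD}. By \eqref{bd2} and \eqref{rest}, the coefficient of the undifferentiated $\vv$ is bounded in $L^1(Q)$. Thus
\begin{align}\label{test}
\int_Q\chi_\e p_\e\div\vv\leq J_\e(\vv)+C_\psi\|\vv\|_{L^\infty(\supp\psi)},\qquad J_\e(\vv)=-\int_Q\chi_\e\big(\mt_\e:\nabla\vv+\vm_\e\cdot\del_t\vv\big),
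\end{align}
with $C_\psi$ independent of $\e$. We will insert the space-time mollifications $\vv^\delta$ of $\vv=\vb V_\e$ and of $\vv=\vv_\e$, taken with a nonnegative kernel, and let $\delta\to0$ at fixed $\e$. In both cases $|\vv^\delta|\leq\|\vv\|_{L^\infty(Q)}$ on $\supp\psi$ for small $\delta$. Moreover, $J_\e(\vv^\delta)\to J_\e(\vv)$, because $\nabla\vv\in L^\infty L^2$ and $\del_t\vv\in L^2(Q)$, and the mollifier can be moved onto $\chi_\e\mt_\e\in L^1L^2$ and $\chi_\e\vm_\e\in L^2(Q)$.

\emph{Step 1: testing with $\vb V_\e$.} Here $\div\vb V_\e^\delta=\rho_\e^\delta\geq0$. Fatou's lemma, \eqref{bd2}, and \eqref{V} give, with a new constant,
\begin{align*}
\int_Q\chi_\e\rho_\e^{\gamma+1}\leq C_\psi.
\end{align*}
In particular, $\chi_\e p_\e\in L^{(\gamma+1)/\gamma}(Q)$. Since $M$ was arbitrary and $g_\e\leq1$, the functions $g_\e\rho_\e$ are bounded in $L^{\gamma+1}_{\rm loc}(Q)$. They tend to $\rho$ in distributions by \eqref{g}. So $\rho\in L^{\gamma+1}_{\rm loc}(Q)$ and $g_\e(\rho_\e-\rho)\weak0$ in $L^{\gamma+1}_{\rm loc}(Q)$, which implies
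\begin{align}\label{frozen}
\int_Q\chi_\e\rho^\gamma(\rho_\e-\rho)\to0.
\end{align}

\emph{Step 2: testing with $\vv_\e$.} Now $\div\vv_\e^\delta=\rho_\e^\delta-\rho^\delta$. On the left of \eqref{test}, we use Fatou's lemma for the first term and $\rho^\delta\to\rho$ in $L^{\gamma+1}(\supp\psi)$ for the second. We obtain
\begin{align*}
\int_Q\chi_\e p_\e(\rho_\e-\rho)\leq J_\e(\vv_\e)+C_\psi\|\vv_\e\|_{L^\infty(Q)}.
\end{align*}
By the definition of $\mt_\e$ and \eqref{id1},
\begin{align*}
J_\e(\vv_\e)=(\mu+\eta)\int_Q\chi_\e(\rho_\e-\rho)\div\vu_\e-2\mu\int_Q\nabla\chi_\e\cdot\vb n_\e-\int_Q\chi_\e\vm_\e\cdot\big(\del_t\vv_\e+(\vu_\e\cdot\nabla)\vv_\e\big).
\end{align*}
The last two integrals tend to zero by \eqref{material}, as $\nabla\chi_\e$ and $\vm_\e$ are bounded in $L^2(Q)$. We subtract \eqref{frozen} and use \eqref{unif} and the inequality $|s-t|^{\gamma+1}\leq(s^\gamma-t^\gamma)(s-t)$ for $s,t\geq0$. This gives
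\begin{align}\label{flux}
\int_Q\chi_\e|\rho_\e-\rho|^{\gamma+1}\leq(\mu+\eta)\int_Q\chi_\e(\rho_\e-\rho)\div\vu_\e+o(1)\qquad\text{as }\e\to0.
\end{align}

\emph{Step 3: removing the cut-off.} Let $q=2\gamma/(\gamma-2)$. By H\"older's inequality and \eqref{bd1}, replacing $\chi_\e$ by $1$ on the right of \eqref{flux} costs at most $C\|1-\chi_\e\|_{L^q(Q)}$, with $C$ independent of $\psi$. So \eqref{sign} and \eqref{g} yield
\begin{align*}
\limsup_{\e\to0}\int_Mg_\e|\rho_\e-\rho|^{\gamma+1}\leq C\|1-\psi\|_{L^q(Q)}.
\end{align*}
The right-hand side can be made arbitrarily small by the choice of $\psi$.
\end{proof}

As $g_\e\to1$ in measure, Lemma~\ref{lem:strong} shows that $\rho_\e\to\rho$ in measure on $Q$, and hence in $L^q(Q)$ for $q<\gamma$. It also shows that
\begin{align*}
g_\e^{1/\gamma}\rho_\e=g_\e^{1/\gamma}(\rho_\e-\rho)+g_\e^{1/\gamma}\rho\to\rho\quad\text{in }L^\gamma_{\rm loc}(Q),
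\end{align*}
so that $g_\e p_\e\to\rho^\gamma$ in $L^1_{\rm loc}(Q)$. Short time intervals contribute uniformly little, by the bound on $p_\e$ in $L^\infty L^1$. Therefore
\begin{align}\label{pressure}
g_\e p_\e\to\rho^\gamma\quad\text{in }L^1((0,T)\times D')\text{ for every }D'\Subset D.
\end{align}

\subsection{Limit in the momentum equation and the energy inequality}
Let $\e\to0$ in \eqref{momD}. The right-hand side vanishes by \eqref{rest}, and the pressure term converges by \eqref{pressure}. In the remaining terms we may replace $g_\e$ by $1$, by \eqref{g}, Lemma~\ref{lem:bds}, and the bound on $\vb q_{\e0}$ in $L^{2\gamma/(\gamma+1)}(D)$. They then converge by \eqref{convective} and the weak convergence of $\vm_\e$, $\nabla\vu_\e$, $\rho_\e$, and $\vb q_{\e0}$. Hence $(\rho,\vu)$ satisfies \eqref{mom} in $D$.

Finally, multiply \eqref{EI} for $(\rho_\e,\vu_\e)$ by $\xi(\tau)$, where $0\leq\xi\in C_c^\infty((0,T))$, and integrate in $\tau$. The kinetic energy converges by \eqref{convective} with $A=\xi\mathbb I$. The other two terms on the left are convex and weakly lower semicontinuous. The right-hand side converges by \eqref{initConv} and $\vm_\e\weak\rho\vu$. As $\xi$ is arbitrary, $(\rho,\vu)$ satisfies \eqref{EI}. In particular $\sqrt\rho\,\vu\in L^\infty L^2$, and thus $\rho\vu\in L^\infty L^{2\gamma/(\gamma+1)}$. This proves Theorem~\ref{thm1}.\qed

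\begin{rem}
The size of the holes entered only through $\kappa_\e\to0$, and their shape did not enter at all. The theorem therefore holds for arbitrary compact holes contained in the balls $B_{a_\e}(z_i^\e)$, in the whole subcritical range $\e^2\log(\e/a_\e)\to\infty$ of \cite{Allaire}. The restriction $\gamma>2$ is used from \eqref{bd2} onwards, and we make no claim for $\gamma\leq2$.
\end{rem}

\appendix
\section{Three classical results}\label{apA}
None of the following statements involves the perforated domain. The first contains the Calder\'on-Zygmund estimate, see \cite[Theorem~9.9]{GT}.

\begin{lemma}\label{lem:CZ}
Let $\nabla\Delta^{-1}$ denote convolution with $x/(2\pi|x|^2)$, and extend functions on $D$ by zero. This operator is bounded from $L^\gamma(D)$ to $W^{1,\gamma}(B)$ for every ball $B$. The field $\vv=\nabla\Delta^{-1}\sigma$ has a symmetric gradient and satisfies $\div\vv=\sigma$. For $\vb j\in L^2(D;\R^2)$, one has $\nabla\Delta^{-1}\div\vb j=\cR\vb j$ in $\mathcal D'(\R^2)$.
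\end{lemma}

The second is the Aubin-Lions lemma in the form of \cite[Corollary~4]{Simon}.

\begin{lemma}\label{lem:AL}
Let $X\subset Y\subset Z$ be continuously embedded Banach spaces, the first embedding being compact. A family bounded in $L^2(0,T;X)$, with time derivatives bounded in $L^1(0,T;Z)$, is precompact in $L^2(0,T;Y)$. A family bounded in $L^\infty(0,T;X)$, with time derivatives bounded in $L^2(0,T;Z)$, is precompact in $C([0,T];Y)$.
\end{lemma}

The third is the renormalization theorem of DiPerna and Lions \cite{DL}, see \cite[Lemmas~6.9 and~6.15]{NS}.

\begin{lemma}\label{lem:DL}
Let $\gamma>2$, and let $0\leq\rho\in L^\infty L^\gamma$ and $\vu\in L^2W_0^{1,2}$ satisfy \eqref{CE} with $\Omega=D$. Then \eqref{renCE} holds, $\rho\in C([0,T];L^q(D))$ for $1\leq q<\gamma$, and $\rho(0)=\rho_0$. In particular, the choice $b(s)=s\log s$ gives
\begin{align}\label{entropy}
\int_Q\rho\div\vu=\int_D\rho_0\log\rho_0-\int_D(\rho\log\rho)(T).
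\end{align}
\end{lemma}

\end{document}
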